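# A short proof of weighted regularity and decay for the generalized Leray equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai, Miao and Zheng proved weighted $H^{1+\alpha}$ regularity and pointwise decay for the profiles of forward self-similar solutions of the three-dimensional Navier–Stokes equations with dissipation $(-\Delta)^\alpha$, $5/6<\alpha\le1$. We give a short proof of both results. It uses no energy estimate, approximation scheme, Littlewood–Paley theory or Oseen kernel. It applies to every $H^\alpha$ weak solution, and for Lipschitz data it gives the rate $|x|^{1-4\alpha}$ without a logarithm.

## 1. Introduction

We work on $\mathbb R^3$. Write $\Lambda=(-\Delta)^{1/2}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$, and let $G_t$ be the kernel of $e^{-t\Lambda^{2\alpha}}$. Let
$$u_0(x)=|x|^{1-2\alpha}\sigma(x/|x|)$$
be divergence free, and put $U_0=G_1*u_0$. The profile $U=U_0+V$ of a forward self-similar solution with datum $u_0$ satisfies
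$$LV+\operatorname{div}(U\otimes U)+\nabla P=0,\qquad \operatorname{div}V=0,\tag{1}$$
where
$$L=\Lambda^{2\alpha}-\tfrac1{2\alpha}\,(x\cdot\nabla+2\alpha-1).$$
A *weak solution* is a field $V\in H^\alpha$ that satisfies (1) in distributions for some distribution $P$.

**Theorem.** *Let $5/6<\alpha\le1$ and let $V$ be any weak solution of (1).*

**(a)** *If $\|\sigma\|_{L^\infty(\mathbb S^2)}+\|\nabla U_0\|_{2}+\|V\|_{H^\alpha}\le M$, then $V\in H^k$ for every $k$, and*
$$\big\|\sqrt{1+|x|}\,V\big\|_{H^2}+\big\|\langle x\rangle^{1/2}\Lambda^{1+\alpha}V\big\|_2+\big\|\langle x\rangle^{1/2}V\big\|_\infty\le C(\alpha,M).$$

**(b)** *If $\|\sigma\|_{C^{0,1}(\mathbb S^2)}+\|V\|_{H^\alpha}\le M$, then the conclusions of (a) hold, and*
$$|V(x)|\le C(\alpha,M)\,\langle x\rangle^{1-4\alpha}.$$

This contains both main theorems of Lai, Miao and Zheng [9]. They concern the solution constructed in [8], for which $\|V\|_{H^\alpha}\le C(U_0)$.

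* Theorem 1.2 of [9] is (a) with $H^{1+\alpha}$ in place of $H^2$. Its hypothesis on $\sigma$ is implicit: the constant in its proof involves $\|\nabla U_0\|_2$, and in the restatement in [11] the constant depends on the Lipschitz norm of $\sigma$. Our theorem covers both readings.
* Theorem 1.3 of [9] gives $|V|\le C\langle x\rangle^{2-4\alpha}$ for $\sigma\in C^{0,1}$, and $|V|\le C\langle x\rangle^{-3}$ for $\alpha=1$ and $\sigma\in C^{1,1}$. Both follow from (b).

### Previous results and proofs

For $\alpha=1$, large self-similar solutions were constructed by Jia and Šverák [6], and by another method by Korobkov and Tsai [7]. Tsai [12] asked whether the rate $|x|^{-3}$ holds without a logarithm for data of low regularity. This was proved for $C^{1,1}$ data in [9], and for $C^{1,\gamma}$ data by Bradshaw and Phelps [2].

The proof in [9] uses vanishing viscosity and four successive energy estimates, with fractional commutators, Besov spaces and $A_2$ weights. It then uses a uniqueness theorem for the nonlocal Stokes system, decay estimates for $\nabla^2V$, and cancellations in the Oseen tensor.

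The strongest result we know for (1) is due to Miao and Zheng [11, Theorem 1.8]. It includes $\alpha=5/6$. It gives weighted regularity of all orders and the rate $\langle x\rangle^{1-4\alpha}$ for $\sigma$ in the class they denote $C^{1,0}$. Their proof rests on frequency-localized $L^p$ estimates, paraproducts and weighted Sobolev estimates.

Hou and Song [5] treat every $H^\alpha$ solution of the two-dimensional problem, using mollified and weighted energy estimates followed by Duhamel's formula. Lai, Miao and Zheng [10] treat $\alpha=1$ in four dimensions, using Calderón–Zygmund and Littlewood–Paley theory for $L^{-1}$. In [5] and [10] the bound for Lipschitz data contains a logarithm, which is removed for $C^{1,\gamma}$ data.

### What is new

The contribution is the proof. In view of [11] we do not claim the rate in (b) as new, and we do not treat $\alpha=5/6$, which is not part of [9]. Two observations replace the long parts of the earlier arguments.

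1. **The drift term gives the first decay.** Once $V$ lies in all unweighted Sobolev spaces, the equation shows that $x\cdot\nabla V$ does too. One integration along a ray then gives $|V|\le C|x|^{-1/2}$. So pointwise decay comes before weighted regularity, and no weighted energy estimate is needed.
2. **The pressure gradient obeys the same bound as the convection term.** We write $-\Delta P$ as $\partial_iU_j\,\partial_jU_i$ near the point of observation and as $\partial_i\partial_j(U_iU_j)$ away from it. Only absolutely convergent integrals occur, and no logarithm arises.

The remaining ingredients are known. Formula (6) below is the self-similar Duhamel formula used in [6, 9, 10, 11]; we derive it from an ODE in the Fourier variable. The Sobolev bootstrap in Section 3 is the usual subcritical one, and its exponent count is explained in [5]. The two forms of the pressure equation are classical; see [3, 4] for related gains in the regularity of the pressure.

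## 2. Preliminaries

We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on $\alpha$, $M$, and the exponents and orders of differentiation involved. The statement $f\in H^\infty$ means that $\|f\|_{H^k}\lesssim1$ for every $k$. Repeated indices are summed, and $\mathbb P$ is the Leray projection.

We use textbook facts about Sobolev spaces, including Hardy's inequality $\|h/|x|\|_2\le2\|\nabla h\|_2$. The only other input is that $G_t(y)=t^{-3/(2\alpha)}G_1(t^{-1/(2\alpha)}y)$ is a probability density with $G_1(y)\lesssim\langle y\rangle^{-3-2\alpha}$. See [1, Theorem 2.1] for $\alpha<1$; for $\alpha=1$ the kernel is Gaussian. Since $3+2\alpha\ge4$, this gives
$$\|G_t\|_1=1,\qquad G_t(y)\lesssim|y|^{-4}\qquad(0<t\le1).\tag{2}$$

If $K\in L^1$ and $|K(y)|\le A|y|^{-4}$, then splitting the convolution at $|y|=|x|/2$ gives
$$|K*g(x)|\le\|K\|_1\sup_{|y|\ge|x|/2}|g(y)|+16A\,|x|^{-4}\int_{|y|<|x|/2}|g(y)|\,dy.\tag{3}$$

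We also need a form of the Landau–Kolmogorov inequality.

**Lemma 1.** *Suppose $\|\nabla^nf\|_\infty\lesssim1$ for every $n$, and $|f|\lesssim\langle x\rangle^{-\mu}$ with $\mu>0$. Then $|\nabla f|\lesssim\langle x\rangle^{-\theta}$ for every $\theta<\mu$.*

*Proof.* Let $n\ge2$ and $0<h\le1$. The Taylor polynomial of degree $n-1$ of $z\mapsto f(x+hz)$ is $O(\langle x\rangle^{-\mu}+h^n)$ on the unit ball. So are its coefficients, by equivalence of norms in finite dimension. Hence $h|\nabla f(x)|\lesssim\langle x\rangle^{-\mu}+h^n$. Take $h=\langle x\rangle^{-\mu/n}$ with $n$ large. ∎

**The profile $U_0$.** Assume the hypothesis of (a). Since $u_0\in L^1+L^\infty$, the divergence-free field $U_0$ is bounded, and (3) gives $|U_0|\lesssim\langle x\rangle^{1-2\alpha}$. By the semigroup property and homogeneity,
$$U_0=G_{1/2}*\big[\lambda^{2\alpha-1}U_0(\lambda\,\cdot)\big],\qquad\lambda^{2\alpha}=2.$$
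Thus $\nabla U_0\in L^2$ implies $\nabla U_0\in H^\infty$, by Plancherel's theorem. All derivatives of $U_0$ are therefore bounded, so multiplication by $U_0$ is bounded on each $H^s$. Using Lemma 1 and $2\alpha-1>1/2$, we obtain
$$|U_0|\lesssim\langle x\rangle^{1-2\alpha},\qquad|\nabla U_0|\lesssim\langle x\rangle^{-1/2},\qquad\nabla U_0\in H^\infty.\tag{4}$$

Under the hypothesis of (b), we have $u_0\in W^{1,1}_{\rm loc}$ and $|\nabla u_0|\lesssim|x|^{-2\alpha}\in L^1+L^\infty$. Applying (3) to $\nabla U_0=G_1*\nabla u_0$ gives
$$|\nabla U_0|\lesssim\langle x\rangle^{-2\alpha}.\tag{5}$$
As $4\alpha>3$, this implies $\|\nabla U_0\|_2\lesssim1$. So the hypothesis of (b) implies that of (a), with a larger $M$.

In Sections 3 and 4 we assume only the hypothesis of (a).

## 3. Smoothness

For $0<r<1$ put
$$e_r(\xi)=\exp\big(-(1-r^{2\alpha})|\xi|^{2\alpha}\big)\le\exp\big(-(1-r)|\xi|^{2\alpha}\big).$$

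**Lemma 2.** *Let $W\in L^2$ and $LW=f\in H^s$, where $s\in\mathbb R$. Then*
$$W=2\alpha\int_0^1r^{-2\alpha}\,G_{1-r^{2\alpha}}*\big[f(\cdot/r)\big]\,dr.\tag{6}$$
*For $0\le\gamma<2\alpha$ the integral converges absolutely in $H^{s+\gamma}$, and $\|W\|_{H^{s+\gamma}}\lesssim\|f\|_{H^s}$.*

*Proof.* The Fourier transform of the equation is
$$\xi\cdot\nabla\hat W+\big(4-2\alpha+2\alpha|\xi|^{2\alpha}\big)\hat W=2\alpha\hat f.$$
Since $\hat W,\hat f\in L^2_{\rm loc}$, the function $\hat W$ is locally absolutely continuous on almost every open ray from the origin. On such a ray,
$$\frac d{dr}\Big[r^{4-2\alpha}e_r(\xi)\hat W(r\xi)\Big]=2\alpha\,r^{3-2\alpha}e_r(\xi)\hat f(r\xi).$$
Integrate over $\varepsilon<r<1$. The boundary term at $r=1$ is $\hat W(\xi)$. The one at $r=\varepsilon$ has $L^2$ norm at most $\varepsilon^{5/2-2\alpha}\|\hat W\|_2$, which tends to $0$. The right side is the Fourier transform of the integrand in (6), including the factor $2\alpha$.

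To bound the integral, we use
$$\langle\xi\rangle^{s+\gamma}e_r(\xi)\lesssim(1-r)^{-\gamma/(2\alpha)}\langle r\xi\rangle^s.$$
For $r\ge1/2$ this holds because $\langle r\xi\rangle$ and $\langle\xi\rangle$ are comparable. For $r\le1/2$ it holds because $e_r(\xi)\le\exp(-|\xi|^{2\alpha}/2)$ absorbs every power of $\langle\xi\rangle$. Hence the integrand in (6) has $H^{s+\gamma}$ norm
$$\lesssim r^{3/2-2\alpha}(1-r)^{-\gamma/(2\alpha)}\|f\|_{H^s},$$
which is integrable on $(0,1)$. ∎

Put $N=\mathbb P\operatorname{div}(U\otimes U)$.

**Proposition 3.** *We have $LV=-N$, and $V$, $N$ and $x\cdot\nabla V$ belong to $H^\infty$.*

*Proof.* **The nonlinear term.** We claim that for $s>5/6$,
$$\|V\otimes V\|_{H^{s-2/3}}\lesssim\|V\|_{H^s}^2.$$
With $h=\langle\xi\rangle^s|\hat V|$, the triangle inequality in frequency gives
$$\langle\xi\rangle^{s-2/3}\,|\widehat{V\otimes V}|\lesssim\big(\langle\cdot\rangle^{-2/3}h\big)*\big(\langle\cdot\rangle^{-s}h\big).$$
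Since $s+2/3>3/2$, we can choose $p,q\ge2$ with $1/p+1/q=1/2$, $3/p<2/3$ and $3/q<s$. By Young's and Hölder's inequalities, the right side has $L^2$ norm at most $\|\langle\cdot\rangle^{-2/3}\|_p\|\langle\cdot\rangle^{-s}\|_q\|h\|_2^2$. This proves the claim.

Now write
$$\operatorname{div}(U\otimes U)=U_0\cdot\nabla U_0+\operatorname{div}(U_0\otimes V+V\otimes U_0+V\otimes V).$$
By the claim and (4),
$$\|N\|_{H^{s-5/3}}\le\|\operatorname{div}(U\otimes U)\|_{H^{s-5/3}}\lesssim1+\|V\|_{H^s}^2\qquad(s>5/6).\tag{7}$$
Taking $s=\alpha$ shows that $N$ is well defined and lies in $H^{-1}$.

**The pressure.** The field $Z=LV+N$ is divergence free, because $\operatorname{div}(x\cdot\nabla V)=(x\cdot\nabla+1)\operatorname{div}V=0$. It is curl free by (1). Hence it is harmonic. Moreover $|\langle Z,\phi\rangle|\lesssim\|\langle x\rangle\phi\|_{H^1}$ for test functions $\phi$. Take $\phi$ to be a radial mollifier of radius $R$ centred at $x_0$. The mean value property gives $Z(x_0)=O(R^{-1/2})$ as $R\to\infty$. Thus $Z=0$.

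**The bootstrap.** Apply Lemma 2 with $\gamma=\alpha+5/6<2\alpha$. Together with (7), it gives
$$\|V\|_{H^{s+(\alpha-5/6)}}\lesssim1+\|V\|_{H^s}^2\qquad(s\ge\alpha).$$
Iterating from $s=\alpha$ gives $V\in H^\infty$, and then $N\in H^\infty$ by (7). Finally, the equation itself gives
$$x\cdot\nabla V=2\alpha(\Lambda^{2\alpha}V+N)-(2\alpha-1)V\in H^\infty.\qquad∎$$

## 4. Proof of (a)

### Decay along rays

Let $\omega\in\mathbb S^2$ and let $f\in H^2(\mathbb R^3)$ be smooth. Apply the embedding $H^2(\mathbb R^2)\subset L^\infty$ on each plane orthogonal to $\omega$ and integrate. This gives
$$\int_0^\infty|f(\rho\omega)|^2\,d\rho\lesssim\|f\|_{H^2}^2.$$

Let $W$ be $V$ or one of the $\partial_jV$. Both $W$ and $x\cdot\nabla W$ lie in $H^\infty$, by Proposition 3 and the identity $x\cdot\nabla\partial_jV=\partial_j(x\cdot\nabla V)-\partial_jV$. In particular $W$ is bounded and vanishes at infinity. So for $R>0$, by Cauchy–Schwarz,
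$$R\,|W(R\omega)|^2\le2\int_R^\infty|W(\rho\omega)|\,\big|\rho\,\partial_\rho[W(\rho\omega)]\big|\,d\rho\lesssim\|W\|_{H^2}\|x\cdot\nabla W\|_{H^2}\lesssim1.$$
Hence
$$|V|+|\nabla V|\lesssim\langle x\rangle^{-1/2}.\tag{8}$$

### Weighted regularity

Write $\|f\|_*=\|\langle x\rangle^{1/2}f\|_2$, and let $g=(1-\Delta)(U\cdot\nabla U)$. Each term of $g$ has two factors. One is $U$ or $\nabla U$, which is $O(\langle x\rangle^{-1/2})$ by (4) and (8). The other is a derivative of $U$ of order at least one, which lies in $L^2$. Therefore $\|g\|_*\lesssim1$.

To pass from $g$ to $V$, we use the following fact. If $m\in C^1(\mathbb R^3\setminus\{0\})$ and $|m|+|\xi||\nabla m|\le A$, then
$$\|m(D)f\|_*\lesssim A\|f\|_*.\tag{9}$$
Indeed, multiplication by $m$ has norm $\lesssim A$ on $L^2$. By Hardy's inequality the same holds on $H^1$, in which $C_c^\infty(\mathbb R^3\setminus\{0\})$ is dense. By interpolation it holds on $H^{1/2}$. This is (9), because $\|f\|_*$ is a constant multiple of $\|\hat f\|_{H^{1/2}}$.

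Let $S(\xi)$ be one of $1$, $\xi_j$, $\xi_j\xi_k$ and $|\xi|^{1+\alpha}$. Since $N=\mathbb P(1-\Delta)^{-1}g$, formula (6) reads
$$S(D)V=-2\alpha\int_0^1r^{-2\alpha}\,m_r(D)\big[g(\cdot/r)\big]\,dr,$$
where
$$m_r(\xi)=S(\xi)\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big)\langle r\xi\rangle^{-2}e_r(\xi).$$
We have $|\xi||\nabla e_r|\lesssim e_r^{1/2}$. Considering $r\ge1/2$ and $r\le1/2$ as in Lemma 2, we find that, uniformly in $r$,
$$|m_r|+|\xi||\nabla m_r|\lesssim\langle\xi\rangle^2\langle r\xi\rangle^{-2}e_r^{1/2}\lesssim1.$$
Also $\|g(\cdot/r)\|_*\le r^{3/2}\|g\|_*$ for $r\le1$. Thus (9) gives
$$\|S(D)V\|_*\lesssim\int_0^1r^{3/2-2\alpha}\,dr\lesssim1.$$
This bounds $V$, $\nabla V$, $\nabla^2V$ and $\Lambda^{1+\alpha}V$ in the norm $\|\cdot\|_*$.

Finally, $w=\sqrt{1+|x|}$ satisfies $w\lesssim\langle x\rangle^{1/2}$, $|\nabla w|\le1$ and $|\nabla^2w|\lesssim|x|^{-1}$. By Leibniz's rule and Hardy's inequality,
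$$\|wV\|_{H^2}\lesssim\sum_{k\le2}\|\nabla^kV\|_*+\big\|V/|x|\big\|_2\lesssim1.$$
Together with (8) and Proposition 3, this proves (a). ∎

## 5. Proof of (b)

The next lemma passes decay from $U$ to $N$. The one after it passes decay from $N$ to $V$.

**Lemma 4.** *Suppose $|U|\lesssim\langle x\rangle^{-a}$ and $|\nabla U|\lesssim\langle x\rangle^{-b}$, where $0<a\le1$ and $a\le b\le a+1$. Then $|N|\lesssim\langle x\rangle^{-a-b}$.*

*Proof.* Since $N$ is bounded, we may fix $x$ with $|x|\ge1$. Let $E(y)=1/(4\pi|y|)$. Because $\operatorname{div}U=0$,
$$N=U\cdot\nabla U+\nabla E*Q,\qquad Q=\partial_iU_j\,\partial_jU_i=\partial_i\partial_j(U_iU_j).$$
Here $Q\in L^1\cap L^\infty$, since $\nabla U\in H^\infty$. The term $U\cdot\nabla U$ satisfies the required bound.

Fix a smooth function $\chi$ supported in $\{|y|\le1/2\}$ and equal to $1$ on $\{|y|\le1/4\}$. Put $\ell=|x|^{b-a}$, so that $\ell\le|x|$. Split
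$$\nabla E=K_1+K_2,\qquad K_1=\chi(\cdot/\ell)\,\nabla E.$$

The kernel $K_1$ is supported in $\{|y|\le|x|/2\}$, and $\|K_1\|_1\lesssim\ell$. The first form of $Q$ gives
$$|K_1*Q(x)|\lesssim\ell\,|x|^{-2b}=|x|^{-a-b}.$$

For $K_2$ we use the second form of $Q$ and integrate by parts twice. The boundary terms on a sphere of large radius $R$ are $O(R^{-a})$, so
$$K_2*Q=(\partial_i\partial_jK_2)*(U_iU_j).$$
We have $|\nabla^2K_2(y)|\lesssim|y|^{-4}\mathbf 1_{\{|y|\ge\ell/4\}}$, and hence $\|\nabla^2K_2\|_1\lesssim\ell^{-1}$. Since $2a<3$, inequality (3) gives
$$|K_2*Q(x)|\lesssim\ell^{-1}|x|^{-2a}+|x|^{-1-2a}\lesssim|x|^{-a-b}.\qquad∎$$

**Lemma 5.** *Suppose $|N|\lesssim\langle x\rangle^{-\mu}$. If $1<\mu\le3$, then $|V|\lesssim\langle x\rangle^{-\mu}$. If $\mu=1$, then $|V|\lesssim\langle x\rangle^{-4/5}$.*

*Proof.* Since $V$ is bounded, we may fix $x$ with $|x|\ge1$. The integral (6) for $V$ converges in $H^2$, hence pointwise. Thus
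$$V(x)=-2\alpha\int_0^1r^{-2\alpha}I_r\,dr,\qquad I_r=\big(G_{1-r^{2\alpha}}*[N(\cdot/r)]\big)(x).$$

Let $\nu=\min(\mu,2)$, so that $\nu\le\mu\le\nu+1$. Apply (2) and (3), using $|N(y/r)|\lesssim(r/|y|)^\mu$ in the supremum and $|N(y/r)|\lesssim(r/|y|)^\nu$ in the integral. This gives
$$|I_r|\lesssim r^\mu|x|^{-\mu}+r^\nu|x|^{-1-\nu}\lesssim r^\nu|x|^{-\mu}.$$
If $\mu>1$, then $\nu-2\alpha>-1$, and integrating in $r$ proves the claim.

For $\mu=1$ we also use the bound $|I_r|\lesssim r^{3/2}$. For $r\ge1/2$ it holds because $N$ is bounded. For $r\le1/2$ it follows from Cauchy–Schwarz, since $\|G_{1-r^{2\alpha}}\|_2\lesssim1$ and $\|N(\cdot/r)\|_2\lesssim r^{3/2}$. Combining the two bounds,
$$|I_r|\lesssim(r/|x|)^{4/5}(r^{3/2})^{1/5}=r^{11/10}|x|^{-4/5}.$$
Since $11/10-2\alpha>-1$, we can again integrate in $r$. ∎

Now assume the hypothesis of (b). Let $D(\theta)$ be the statement
$$|V|+|\nabla V|\lesssim\langle x\rangle^{-\theta}.$$
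By (4) and (5), $D(\theta)$ implies $|U|\lesssim\langle x\rangle^{-a}$ and $|\nabla U|\lesssim\langle x\rangle^{-b}$ whenever
$$a\le\min(\theta,2\alpha-1),\qquad b\le\min(\theta,2\alpha).$$
Lemmas 4 and 5, with $\mu=a+b$, then give a new decay exponent for $V$. Since $V\in H^\infty$, Lemma 1 gives $D(\theta')$ for every $\theta'$ strictly below that exponent.

We know $D(1/2)$ from (8). Recalling that $2/3<2\alpha-1\le1$, we run this argument four times.

| Known | $(a,b)$ | Decay exponent of $V$ | Conclusion |
|---|---|---|---|
| $D(1/2)$ | $(1/2,\ 1/2)$ | $4/5$ | $D(3/4)$ |
| $D(3/4)$ | $(2/3,\ 3/4)$ | $17/12$ | $D(4/3)$ |
| $D(4/3)$ | $(2\alpha-1,\ 4/3)$ | $2\alpha+1/3$ | $D(2\alpha)$ |
| $D(2\alpha)$ | $(2\alpha-1,\ 2\alpha)$ | $4\alpha-1$ | part (b) |

In every row $0<a\le1$, $a\le b\le a+1$ and $1\le a+b\le3$, so both lemmas apply. This completes the proof of the theorem. ∎

By scaling, for Lipschitz $\sigma$ the self-similar solution $u(x,t)=t^{\frac1{2\alpha}-1}U(t^{-\frac1{2\alpha}}x)$ satisfies
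$$|u(x,t)|\lesssim\big(|x|+t^{\frac1{2\alpha}}\big)^{1-2\alpha},\qquad\big|u(x,t)-G_t*u_0(x)\big|\lesssim t\,\big(|x|+t^{\frac1{2\alpha}}\big)^{1-4\alpha}.$$
These imply the pointwise bounds of [9, Corollary 1.1].
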